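\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\mfi}{fill}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\peak}{peak}

\title{Minimum Fill-In and Treewidth\\ on Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Minimum Fill-In} problem, a graph has to be made chordal by inserting as few edges as possible. In the \textsc{Treewidth} problem, the insertions must instead keep the largest clique small. Both problems are central to sparse matrix computations and graph algorithms, and both can be solved in polynomial time on cographs, distance-hereditary graphs, and graphs of bounded modular-width. These classes all have bounded clique-width, but it has remained open whether a bound on the clique-width is enough by itself.

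We show that it is not, unless P${}={}$NP. \textsc{Minimum Fill-In} is NP-complete on graphs of clique-width at most $3$, NLC-width at most $2$, and rank-width at most $2$, and lowering any of these bounds makes it polynomial. The proof carries over to chordal completion the sum-of-squares argument used by Lafond, L\'opez S\'anchez, and Luo for \textsc{Cluster Editing} on cographs. We also show that \textsc{Treewidth} is NP-complete on bipartite graphs of clique-width at most $4$. Both results hold on classes of bounded shrub-depth.
\end{abstract}

\section{Introduction}

Many computations on a graph eliminate its vertices one at a time, turning the remaining neighbors of each eliminated vertex into a clique. Examples include Gaussian elimination on a sparse symmetric matrix~\cite{RTL} and exact inference in a graphical model. The original and inserted edges form a chordal graph, and there are two classical ways to measure its quality. \textsc{Minimum Fill-In} counts the inserted edges, whereas \textsc{Treewidth} looks at the largest clique.

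Both problems have been known to be NP-complete since the 1980s~\cite{ACP,Yan}. They are fixed-parameter tractable in the value of the solution~\cite{Bod,FV}. Unless P${}={}$NP, \textsc{Minimum Fill-In} has no PTAS~\cite{CS}, and a recent preprint of Bonnet~\cite{Bon} excludes every constant approximation factor for \textsc{Treewidth}.

Much work has been devoted to restricted inputs. Bouchitt\'e and Todinca~\cite{BT1,BT2} solve both problems in polynomial time on every class with polynomially many minimal separators. Another line of research exploits recursive decompositions. It includes the treewidth algorithm for cographs~\cite{BM}, which are the graphs of clique-width at most $2$~\cite{CO}, and the linear-time algorithms for both problems on distance-hereditary graphs~\cite{BDK}, which have clique-width at most $3$~\cite{GR}. Bodlaender and Rotics~\cite{BR} use the modular decomposition. They can handle prime graphs made of two cliques and a matching, which have bounded clique-width and exponentially many minimal separators. Fomin, Liedloff, Montealegre, and Todinca~\cite{FLMT} give single-exponential algorithms in the modular-width.

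These results lead to the question studied here: can the two problems be solved in polynomial time on every class of bounded clique-width? To our knowledge, this has remained open for both problems and for every bound larger than $2$. In the opposite direction, there is a linear-time algorithm for the clique-width of graphs of bounded treewidth~\cite{EGW}. Hardness on sparse graphs, such as that of \textsc{Treewidth} on cubic graphs~\cite{cubic}, does not help, because graphs of bounded degree and bounded clique-width have bounded treewidth~\cite{GW}.

Our starting point is the proof by Lafond, L\'opez S\'anchez, and Luo~\cite{LLL} that \textsc{Cluster Editing} is NP-hard on cographs. They write the numbers of a packing instance as sizes of cliques of twins, which does not increase the clique-width. Very large cliques fix the overall shape of a solution. What remains of its cost is the sum of the squared loads of the bins, and this sum is smallest when the loads are equal. Their graphs are of no direct use to us, since both of our problems are easy on cographs, but the idea applies as soon as a third label is available.

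\vspace{3mm}
\noindent
\textbf{Our contributions.}
We first determine the complexity of \textsc{Minimum Fill-In} for every fixed bound on the clique-width, the NLC-width, or the rank-width. In our construction, eliminating one vertex merges a chosen family of cliques into a single cluster. This seems to provide only one bin. However, the order of elimination inside the cluster has a cost of its own, and this cost contains a sum of squares with as many loads as we need.

We then prove that \textsc{Treewidth} is NP-complete for clique-width $4$. The numbers are again sizes of twin classes. As the objective is now a maximum, the loads are controlled by a sequence of capacity constraints that must all be tight. For \textsc{Treewidth}, we do not settle the case of clique-width $3$.

\begin{theorem}\label{thm:main}
The following statements are true.
\begin{itemize}
\item \textsc{Minimum Fill-In} is NP-complete on graphs that have clique-width at most $3$, NLC-width at most $2$, and rank-width at most $2$.
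\item \textsc{Treewidth} is NP-complete on bipartite graphs that have clique-width at most $4$, NLC-width at most $3$, and rank-width at most $3$.
\item The two problems are NP-complete on classes of shrub-depth at most $3$ and at most $2$, respectively.
\end{itemize}
\end{theorem}

The reductions also output the corresponding expressions. Hence, unless P${}={}$NP, neither problem can be solved in time $n^{f(k)}$ on $n$-vertex graphs of clique-width $k$, for any function $f$, even when an expression with $k$ labels is supplied.

\section{Preliminaries}

Graphs are finite and simple, and $[n]$ stands for $\{1,\ldots,n\}$. A graph is \emph{chordal} if it has no induced cycle of length at least four. A \emph{triangulation} of $G$ is a chordal graph obtained from $G$ by inserting edges. We write $\mfi(G)$ for the minimum number of inserted edges in a triangulation. The \emph{treewidth} $\tw(G)$ is the least $t$ such that some triangulation has no clique with more than $t+1$ vertices.

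\vspace{2mm}
\noindent \textsc{Minimum Fill-In}\\
\emph{Input}: A graph $G$ and a number $t$.\\
\emph{Question}: Is $\mfi(G)\le t$?
\vspace{2mm}

\noindent
\textsc{Treewidth} asks instead whether $\tw(G)\le t$. Both problems are in NP, with a triangulation as a certificate.

\vspace{2mm}
\noindent
\textbf{Elimination orders.}
Let $\prec$ be a linear order of $V(G)$. We define the graph $G^\prec$ on $V(G)$ by making two distinct vertices adjacent when $G$ has a path between them whose inner vertices, if any, precede both ends. The order \emph{ends with} a set $K$ if all other vertices precede those of $K$.

\begin{proposition}[\cite{Dir,RTL}]\label{prop:order}
For every order $\prec$, the graph $G^\prec$ is a triangulation of $G$ in which the later neighbors of each vertex form a clique. For every triangulation $G'$ of $G$ and every clique $K$ of $G$, there is an order $\prec$ ending with $K$ such that $G^\prec$ is a subgraph of $G'$.
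\end{proposition}

The first part is the description of the elimination graph in~\cite{RTL}. For the second part, a chordal graph that is not complete has two non-adjacent simplicial vertices~\cite{Dir}. One can therefore keep removing from $G'$ a simplicial vertex outside $K$, and take the order of removal.

\vspace{2mm}
\noindent
\textbf{Weights and blow-ups.}
Let $Q$ be a graph with positive integer vertex weights $w$, and write $w(X)=\sum_{v\in X}w(v)$. The \emph{blow-up} $Q[w]$ replaces each vertex $v$ by a clique of $w(v)$ vertices, called the \emph{class} of $v$. Two classes are completely adjacent if their vertices are adjacent in $Q$, and have no edges between them otherwise. For $X\subseteq V(Q)$, we denote by $\widehat X$ the union of the classes of $X$. For an order $\prec$ of $V(Q)$, let
\[
\cost(\prec)=\sum_{vv'\in E(Q^\prec)\setminus E(Q)} w(v)w(v').
\]
Weighted fill-in of this kind is used in~\cite{BR}. The next lemma plays the role that critical cliques have in~\cite{LLL}.

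\begin{lemma}\label{lem:weights}
For any clique $K$ of $Q$, the value $\mfi(Q[w])$ is the minimum of $\cost(\prec)$ over the orders of $V(Q)$ that end with $K$.
\end{lemma}

\begin{proof}
An induced cycle of length at least four cannot have two vertices in the same class. Thus $Q^\prec[w]$ is a triangulation of $Q[w]$, and it has $\cost(\prec)$ inserted edges.

Conversely, take a triangulation of $Q[w]$ with $\mfi(Q[w])$ inserted edges, of which $f_{vv'}$ lie between the classes of $v$ and $v'$. Pick one vertex of each class, uniformly and independently. The chosen vertices induce a triangulation $Q'$ of $Q$, and a non-edge $vv'$ of $Q$ belongs to $Q'$ with probability $f_{vv'}/(w(v)w(v'))$. The sum of $w(v)w(v')$ over the inserted edges of $Q'$ therefore has expectation $\mfi(Q[w])$. We fix an outcome where it is no larger, and apply Proposition~\ref{prop:order} to $Q'$ and $K$.
\end{proof}

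To save labels, we will leave out the edges of a large clique and force the triangulation to put them back. Let $G$ have $n$ vertices and let $K$ be a clique of $G$. The graph $G*K$ is obtained by deleting all edges inside $K$ and adding $n+1$ new vertices, each with neighborhood exactly $K$. The argument below is a standard one about complete bipartite subgraphs, see~\cite{BM}.

\begin{lemma}\label{lem:force}
We have $\mfi(G*K)=\mfi(G)+\binom{|K|}{2}$ and $\tw(G*K)=\max\{\tw(G),|K|\}$.
\end{lemma}

\begin{proof}
Adding the new vertices to a triangulation of $G$ preserves chordality, since they are simplicial. This proves both upper bounds. Note that the claimed values are at most $\binom n2$ and $n$, respectively.

Now consider any triangulation of $G*K$. Either $K$ or the set of new vertices is a clique in it, as otherwise there is an induced cycle of length four. In the first case, it contains a triangulation of $G$ and a clique with $|K|+1$ vertices, and all edges inside $K$ are inserted edges. In the second case, it has at least $\binom{n+1}{2}$ inserted edges and a clique with $n+1$ vertices. Both lower bounds hold in each case.
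\end{proof}

\noindent
\textbf{Clique-width and related parameters.}
Consider graphs whose vertices carry labels from $[k]$. A graph has \emph{clique-width} at most $k$ if it can be built from labeled single vertices by disjoint unions, by changing all occurrences of a label to another label, and by adding all edges between two distinct labels~\cite{CO}. For \emph{NLC-width}~\cite{Wan}, edges are added only when taking the union of two graphs $G_1$ and $G_2$. One chooses a set of pairs $(i,j)$, and for each of them makes all vertices labeled $i$ in $G_1$ adjacent to all vertices labeled $j$ in $G_2$. Finally, $G$ has \emph{rank-width} at most $k$ if there is a rooted binary tree with leaf set $V(G)$ such that, for each node, the adjacency matrix between the leaves below it and the other leaves has rank at most $k$ over $GF(2)$~\cite{Oum}.

A restricted form of the NLC operation lets us bound all three parameters at once.

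\begin{definition}
Let $G_1,G_2$ be disjoint labeled graphs, and let $i,j$ be labels such that $i=j$ or no vertex of $G_2$ has label $i$. The \emph{$(i,j)$-link} of $G_1$ with $G_2$ is their union, together with all edges between label $i$ in $G_1$ and label $j$ in $G_2$. A graph is \emph{$k$-buildable} if it can be obtained from single vertices by relabelings, disjoint unions, and links, using only labels in $[k]$.
\end{definition}

In particular, a clique or an independent set can be built using any single label.

\begin{lemma}\label{lem:build}
A $k$-buildable graph has NLC-width and rank-width at most $k$, and clique-width at most $k+1$.
\end{lemma}

\begin{proof}
A link is an NLC operation. Vertices that share a label in a subexpression have the same neighbors outside of it, so the expression tree gives matrices with at most $k$ distinct rows. To perform an $(i,j)$-link with clique-width operations, change $j$ to $k+1$ in $G_2$, after which $G_2$ has no label $i$. Then take the disjoint union, add all edges between $i$ and $k+1$, and change $k+1$ back to $j$.
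\end{proof}

\section{Minimum Fill-In on graphs of clique-width three}

Both of our reductions start from \textsc{Exact Cover by 3-Sets} (X3C), which is NP-complete~\cite{GJ}. An instance consists of an integer $q=3r$ and sets $C_1,\ldots,C_m\subseteq[q]$ of size three, where we may assume $m\ge r\ge1$. It is a YES instance if it has an \emph{exact cover}, that is, a set $I\subseteq[m]$ such that each element of $[q]$ belongs to $C_i$ for exactly one $i\in I$. In packing terms, the elements are bins, each chosen set puts one unit into three of them, and we must choose $r$ sets so that all loads are equal.

We represent each set by a clique and make all of these cliques adjacent to a vertex $s$. The chosen sets are those whose cliques are still present when $s$ is eliminated. Their vertices then become a single clique, in which each pair contributes an amount proportional to the smaller of two prescribed numbers. Two vertices that represent the same covered element contribute slightly more than they otherwise would, and this produces the squared loads.

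\begin{lemma}\label{lem:fill}
From an instance of X3C, one can compute in polynomial time a $2$-buildable graph $G$ and an integer $t'$ such that $\mfi(G)\le t'$ if and only if the instance has an exact cover.
\end{lemma}

\begin{proof}
We first give each element a mirror image. Let $u=2q=6r$ and
\[
D_i=C_i\cup\{u+1-e: e\in C_i\}\subseteq[u].
\]
The exact covers of $[u]$ by the sets $D_i$ are the exact covers of the original instance. Moreover, for every $i\in[m]$,
\begin{equation}\label{eq:mirror}
|D_i|=6 \qquad\text{and}\qquad \sum_{e\in D_i}(u-e)=3(u-1).
\end{equation}
We call $x=(i,e)\in[m]\times[u]$ the \emph{cell} in row $i$ and column $e$. There are $N=mu\ge6$ cells. Put
\[
P=N^5,\qquad W=N^8,\qquad \sigma=3r(2r-1)N^{11},\qquad
p_{i,e}=\begin{cases}P+2e+1&\text{if }e\in D_i,\\ P+2e&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:mirror}, neither of the two sums
\[
\pi=\sum_{e=1}^u p_{i,e}\qquad\text{and}\qquad \mu=\sum_{e=1}^u (u-e)\,p_{i,e}
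\]
depends on $i$.

The weighted graph $Q$ has a vertex $s$ of weight $\sigma$ and, for each cell $x$, a vertex $a_x$ of weight $W$ and a vertex $b_x$ of weight $p_x$. Its edges are as follows:
\begin{itemize}
\item the set $B$ of all vertices $b_x$ is a clique;
\item for each row, the vertices $a_x$ of that row form a clique;
\item each $a_x$ is adjacent to $b_x$ and to $s$.
\end{itemize}
By Lemma~\ref{lem:weights}, to find $\mfi(Q[w])$ it suffices to consider orders $\prec$ that end with $B$, and we do so from now on. A cell $x$ is \emph{early} if $a_x\prec s$, and \emph{late} otherwise. Let $\ell_i$ be the number of late cells in row $i$, and let $\ell=\sum_i\ell_i$. Let $F$ be the set of ordered pairs of cells $(x,y)$ such that $a_x\prec a_y$ and, in addition, $y$ is late or in the same row as $x$.

\begin{claim}\label{cl:cost}
The cost of $\prec$ is
\begin{equation}\label{eq:cost}
\sigma\sum_{x\text{ early}}p_x+\frac{W^2}{2}\Big(\ell^2-\sum_{i=1}^m\ell_i^2\Big)+W\sum_{(x,y)\in F}p_x.
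\end{equation}
\end{claim}

\begin{proof}
Every non-edge of $Q$ has an end outside $B$. Hence a path that causes its insertion has no inner vertex in $B$. In particular, such a path can reach $b_x$ only from $a_x$. There are three kinds of non-edges.

The pair $sb_x$ is inserted exactly when $a_x\prec s$, through the path $s,a_x,b_x$. This gives the first term.

If $x$ and $y$ are in different rows, every path from $a_x$ to $a_y$ that avoids $B$ passes through $s$. Since $s$ is a common neighbor, $a_xa_y$ is inserted exactly when both cells are late. There are $(\ell^2-\sum_i\ell_i^2)/2$ such pairs, which gives the second term.

Finally, for $x\ne y$, the insertion of $a_yb_x$ requires $a_x\prec a_y$. If the cells are in the same row, this is sufficient, by the path $a_y,a_x,b_x$. Otherwise the path must also contain $s$, so $y$ must be late, and then $a_y,s,a_x,b_x$ is a suitable path. Thus $a_yb_x$ is inserted exactly when $(x,y)\in F$.
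\end{proof}

Call an order \emph{regular} if $r$ rows are entirely late and all other rows are entirely early. Regular orders exist because $m\ge r$.

\begin{claim}\label{cl:regular}
Every order of minimum cost is regular.
\end{claim}

\begin{proof}
Consider the non-negative integer
\[
\Delta=(\ell-ru)^2+\sum_{i=1}^m\ell_i(u-\ell_i)
=\ell^2-\sum_{i=1}^m\ell_i^2-(2r-1)u\ell+r^2u^2.
\]
It is zero exactly for regular orders. There are $N-\ell$ early cells, and $\sigma P=(2r-1)uW^2/2$. We can thus rewrite~\eqref{eq:cost} as
\[
\cost(\prec)=\frac{W^2}{2}\big((2r-1)uN-r^2u^2\big)+\frac{W^2}{2}\Delta+R,
\]
where the first term does not depend on the order and
\[
R=\sigma\sum_{x\text{ early}}(p_x-P)+W\sum_{(x,y)\in F}p_x.
\]
We have $\sigma\le u^2N^{11}/6\le N^{13}/6$, as well as $0\le p_x-P\le 3N\le P$ and $|F|\le N^2/2$. Therefore
\[
0\le R\le \frac{N^{13}}{6}\cdot N\cdot 3N+N^8\cdot\frac{N^2}{2}\cdot 2N^5=\frac32N^{15}<\frac{W^2}{2}.
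\]
It follows that every order with $\Delta=0$ is cheaper than every order with $\Delta\ge1$.
\end{proof}

We can now isolate the sum of squares. Define
\[
t=\sigma(m-r)\pi+W^2u^2\binom r2+W\Big((m-r)(ru\pi+\mu)+r^2\mu+\binom r2(\pi-6)\Big).
\]

\begin{claim}\label{cl:squares}
Let $I\subseteq[m]$ have size $r$, and let $n_e=|\{i\in I: e\in D_i\}|$ be the load of $e\in[u]$. The minimum cost of a regular order whose late rows are those of $I$ is
\[
t+\frac W2\Big(\sum_{e=1}^u n_e^2-u\Big).
\]
\end{claim}

\begin{proof}
The first two terms of~\eqref{eq:cost} are the first two terms of $t$. It remains to minimize $\sum_{(x,y)\in F}p_x$.

Every pair with $x$ early and $y$ late is in $F$, and these pairs contribute $(m-r)\pi\cdot ru$. Apart from them, $F$ has one member for each unordered pair of cells in the same early row, and one for each unordered pair of late cells. Such a pair $\{x,y\}$ contributes at least $\min\{p_x,p_y\}$. All of these bounds are attained together if the early cells, and likewise the late cells, are ordered by non-decreasing $p_x$.

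To add up the minima, observe that $p_{i,e}<p_{j,e'}$ whenever $e<e'$. Each of the $m-r$ early rows therefore contributes $\mu$. A late cell $(i,e)$ is paired with $r(u-e)$ late cells in higher columns, so the pairs of late cells in different columns contribute $r^2\mu$ in total. For two late cells $(i,e)$ and $(j,e)$ in the same column, the minimum is $P+2e+1$ if $e\in D_i\cap D_j$, and $P+2e$ otherwise. These pairs contribute
\[
\sum_{e=1}^u\Big(\binom r2(P+2e)+\binom{n_e}{2}\Big)=\binom r2(\pi-6)+\sum_{e=1}^u\binom{n_e}{2}.
\]
The minimum cost is thus $t+W\sum_e\binom{n_e}{2}$. This is the stated value, because $\sum_e n_e=6r=u$.
\end{proof}

Since the $u$ loads add up to $u$, the Cauchy--Schwarz inequality gives $\sum_e n_e^2\ge u$, with equality exactly when every load is $1$. By Claims~\ref{cl:regular} and~\ref{cl:squares}, we have $\mfi(Q[w])\le t$ if and only if there is an exact cover. We output
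\[
G=Q[w]*\widehat B\qquad\text{and}\qquad t'=t+\binom{w(B)}{2}.
\]
The required equivalence follows from Lemma~\ref{lem:force}. All weights are polynomial in $N$, so the construction takes polynomial time.

It remains to build $G$ with two labels. Recall that $\widehat B$ is independent in $G$. For each cell $x$, take the $(1,2)$-link of the class of $a_x$, labeled $1$, with the class of $b_x$, labeled $2$. Combine the cells of each row by $(1,1)$-links, and take the disjoint union of the rows. Next, take the $(1,1)$-link with the class of $s$, labeled $1$. Finish by taking the $(2,2)$-link with the independent set of new vertices of $Q[w]*\widehat B$, labeled $2$.
\end{proof}

Lemmas~\ref{lem:build} and~\ref{lem:fill} together give our first main result.

\begin{theorem}\label{thm:fill}
\textsc{Minimum Fill-In} is NP-complete on graphs that have clique-width at most $3$, NLC-width at most $2$, and rank-width at most $2$.
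\end{theorem}

Graphs of clique-width at most $2$ or NLC-width $1$ are cographs~\cite{CO,Wan}, and graphs of rank-width at most $1$ are distance-hereditary~\cite{Oum}. Cographs are distance-hereditary as well, and \textsc{Minimum Fill-In} takes linear time on that class~\cite{BDK}. The classification is therefore complete.

\begin{corollary}
For a fixed $k\ge1$, \textsc{Minimum Fill-In} on graphs of clique-width at most $k$ is in P if $k\le2$, and NP-complete otherwise. On graphs of NLC-width at most $k$, and on graphs of rank-width at most $k$, it is in P if $k=1$, and NP-complete otherwise.
\end{corollary}

\section{Treewidth on graphs of clique-width four}

We now consider a weighted graph $Q$ whose vertices are partitioned into two non-empty cliques $A$ and $B$, where every vertex of $B$ has a neighbor in $A$. Arnborg, Corneil, and Proskurowski~\cite{ACP} used such graphs to turn \textsc{Treewidth} into an ordering problem, and our first lemma is a weighted form of their argument. To keep the clique-width small, we arrange for the edges between $A$ and $B$ to form a tree. One could also reach graphs of this form by applying the reduction of~\cite{ACP} to the edge-weighted trees on which Monien and Sudborough~\cite{MS} proved \textsc{Cutwidth} hard, although we have not seen this observed. We give a direct reduction, in which the tree has height four.

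Fix an order of $A$, and let $Z_a$ be the set of vertices that strictly precede $a\in A$. A vertex of $B$ is \emph{open at $a$} if it has a neighbor in $Z_a\cup\{a\}$. Writing $O_a$ for the set of these vertices, we define
\[
\peak(a)=w(O_a)-w(Z_a).
\]

\begin{lemma}\label{lem:peak}
For every integer $h$, we have $\tw(Q[w])\le w(A)+h-1$ if and only if $A$ has an order in which every peak is at most $h$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:order}, we only need to consider the triangulations $Q[w]^\prec$ for orders that end with $\widehat B$. For $v\in\widehat A$, let $K_v$ be the clique formed by $v$ and its later neighbors in this triangulation. As $\widehat A$ is a clique, $K_v$ consists of the vertices $v'\in\widehat A$ with $v'\succeq v$, and of the vertices of $\widehat B$ that have a neighbor $v'\preceq v$ in $Q[w]$. The last of these cliques contains $\widehat B$. Hence the largest clique of the triangulation has size $\max_v|K_v|$.

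Given an order of $A$, list its classes one after the other in that order, followed by $\widehat B$. Then $|K_v|\le w(A)+\peak(a)$ for every $v$ in the class of $a$. Conversely, given $\prec$, order $A$ according to the first vertex of each class. If $v$ is the first vertex of the class of $a$, then $K_v$ contains the classes of $A\setminus Z_a$ and of $O_a$, so $|K_v|\ge w(A)+\peak(a)$.
\end{proof}

Let us give the intuition for the reduction. At one vertex $a_0$, the peak is too high unless enough sets have been dealt with beforehand. Dealing with a set takes one unit of capacity for each of its elements, and an element $e$ can only be handled while fewer than $e$ units are in use. The elements thus behave like unit-time jobs with deadlines, an encoding familiar from scheduling (see, for example,~\cite{LRK}). The weights are chosen so that $a_0$ can be passed only if every deadline is met exactly.

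\begin{lemma}\label{lem:tw}
From an instance of X3C, one can compute in polynomial time a $3$-buildable bipartite graph $G$ and an integer $t$ such that $\tw(G)\le t$ if and only if the instance has an exact cover.
\end{lemma}

\begin{proof}
Let $J=\{(i,e): i\in[m],\ e\in C_i\}$, and put
\[
g_i=3+\sum_{e\in C_i}(q+1-e)\quad\text{for }i\in[m],\qquad h=q+\sum_{i=1}^m g_i.
\]
For each index $x\in\{0\}\cup[m]\cup J$, the graph $Q$ has two adjacent vertices $a_x\in A$ and $b_x\in B$. The sets $A$ and $B$ are cliques. The remaining edges are $a_0b_i$ for $i\in[m]$, and $a_ib_{i,e}$ for $(i,e)\in J$. The weights are
\begin{align*}
w(a_{i,e})&=h-e, & w(b_{i,e})&=h-e+1 &&\text{for }(i,e)\in J,\\
w(a_i)&=g_i, & w(b_i)&=g_i &&\text{for }i\in[m],\\
w(a_0)&=w(B), & w(b_0)&=q+\frac{q(q+1)}{2}.
\end{align*}
They are positive and polynomially bounded.

\begin{claim}\label{cl:peak}
There is an exact cover if and only if $A$ has an order in which every peak is at most $h$.
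\end{claim}

\begin{proof}
$(\Rightarrow)$: Let $I$ be an exact cover. Begin with the $q$ vertices $a_{i,e}$ that have $i\in I$, in increasing order of $e$. Continue with the vertices $a_i$ for $i\in I$, then $a_0$, and then the rest of $A$.

For $e\in[q]$, the $e$-th vertex has peak $(e-1)+(h-e+1)=h$. For $i\in I$, the only vertex that becomes open at $a_i$ is $b_i$, which has the same weight. Hence $\peak(a_i)=q+g_i\le h$. Since $I$ is an exact cover, we have $\sum_{i\in I}g_i=w(b_0)$, and so
\[
\peak(a_0)=q+\sum_{i\in[m]\setminus I}g_i+w(b_0)=h.
\]
Every later peak is at most $w(B)-w(a_0)=0$.

\medskip
\noindent
$(\Leftarrow)$: Take an order in which every peak is at most $h$. Let $I$ be the set of $i\in[m]$ such that $a_i$ precedes $a_0$. For $d\in[q]$, let
\[
J_d=\{(i,e)\in J: i\in I,\ e\le d\}.
\]
We will show that $|J_d|=d$ for all $d$.

If $a_x\in Z_a$, then $b_x$ is open at $a$. We can therefore write $\peak(a)$ as a sum over the vertices $b_x$ open at $a$, where $b_x$ contributes $w(b_x)-w(a_x)$ if $a_x\in Z_a$, and $w(b_x)$ otherwise. As long as $a_0\notin Z_a$, every contribution is non-negative, and those with $x\in J$ are at least $1$.

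Suppose that $J_d\neq\emptyset$, and let $a$ be the first vertex at which all $b_x$ with $x\in J_d$ are open. By the definition of $I$, the vertex $a$ precedes $a_0$. Some $b_{i,e}$ with $(i,e)\in J_d$ is open for the first time at $a$. Then $a_{i,e}\notin Z_a$, so $b_{i,e}$ contributes $h-e+1\ge h-d+1$. It follows that $h\ge\peak(a)\ge(h-d+1)+(|J_d|-1)$. Hence
\begin{equation}\label{eq:deadline}
|J_d|\le d\qquad\text{for all }d\in[q],
\end{equation}
the case $J_d=\emptyset$ being trivial.

Now consider $a_0$. The vertex $b_0$ contributes $w(b_0)$, each $b_i$ with $i\in[m]\setminus I$ contributes $g_i$, and the vertices $b_{i,e}$ with $i\in I$ contribute at least $3|I|$ in total. Thus
\begin{align*}
h\ge\peak(a_0)&\ge w(b_0)+\sum_{i=1}^m g_i-\sum_{i\in I}(g_i-3)\\
&=h+\frac{q(q+1)}{2}-\sum_{i\in I}\sum_{e\in C_i}(q+1-e)\\
&=h+\sum_{d=1}^q\big(d-|J_d|\big).
\end{align*}
The last equality holds because a pair $(i,e)\in J$ with $i\in I$ belongs to exactly $q+1-e$ of the sets $J_d$. By~\eqref{eq:deadline}, no term of the last sum is negative, so all of them are zero. Setting $J_0=\emptyset$, each element $d$ lies in $|J_d|-|J_{d-1}|=1$ of the sets $C_i$ with $i\in I$, and $I$ is an exact cover.
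\end{proof}

We output
\[
G=(Q[w]*\widehat A)*\widehat B\qquad\text{and}\qquad t=w(A)+h-1.
\]
Two applications of Lemma~\ref{lem:force} give $\tw(G)=\max\{\tw(Q[w]),w(A),w(B)\}$, and we have $w(B)\le w(A)\le t$. The equivalence now follows from Lemma~\ref{lem:peak} and Claim~\ref{cl:peak}.

Let $S$ and $T$ be the sets of new vertices with neighborhoods $\widehat A$ and $\widehat B$, respectively. Then $G$ is bipartite, with sides $\widehat A\cup T$ and $\widehat B\cup S$. In particular, every class is independent in $G$. We build $G$ with three labels as follows.
\begin{enumerate}
\item For each $(i,e)\in J$, take the $(1,2)$-link of the class of $a_{i,e}$, labeled $1$, with the class of $b_{i,e}$, labeled $2$. Let $G_i$ be the disjoint union of these three graphs for $e\in C_i$.
\item For each $i\in[m]$, let $G_i'$ be the $(1,3)$-link of the class of $a_i$, labeled $1$, with the class of $b_i$, labeled $3$. As $G_i'$ has no label $2$, we can take the $(2,1)$-link of $G_i$ with $G_i'$.
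\item Take the disjoint union of these $m$ graphs and of the class of $b_0$, labeled $3$. Take the $(3,1)$-link with the class of $a_0$, labeled $1$, and then change label $3$ to $2$.
\item Now $\widehat A$ has label $1$ and $\widehat B$ has label $2$. Take the $(1,1)$-link with $S$, labeled $1$, and then the $(2,2)$-link with $T$, labeled $2$. \qedhere
\end{enumerate}
\end{proof}

Applying Lemma~\ref{lem:build} to these graphs yields our second main result.

\begin{theorem}\label{thm:tw}
\textsc{Treewidth} is NP-complete on bipartite graphs that have clique-width at most $4$, NLC-width at most $3$, and rank-width at most $3$.
\end{theorem}

Finally, neither construction needs a deep decomposition. A \emph{tree-model} of depth $d$ for $G$ is a rooted tree whose leaves are the vertices of $G$, all at depth $d$, with a coloring of the leaves such that adjacency depends only on the colors of the two leaves and their distance in the tree. A class of graphs has \emph{shrub-depth} at most $d$ if its members have tree-models of depth $d$ with a bounded number of colors~\cite{shrub}. The following completes the proof of Theorem~\ref{thm:main}.

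\begin{corollary}
\textsc{Minimum Fill-In} is NP-complete on a class of shrub-depth at most $3$, and \textsc{Treewidth} is NP-complete on a class of shrub-depth at most $2$.
\end{corollary}

\begin{proof}
For the graph of Lemma~\ref{lem:fill}, give the root one child per row, give each row one child per cell $x$, and attach the vertices of the classes of $a_x$ and $b_x$ to that child. One further branch holds the class of $s$ and the new vertices. Four colors suffice: one for all classes $a_x$, one for all classes $b_x$, one for the class of $s$, and one for the new vertices.

For the graph of Lemma~\ref{lem:tw}, give the root one child per set $C_i$. Attach to it the vertices of the eight classes associated with $C_i$, with one color for each role, using the same eight colors for every $i$. One further child holds $S$, $T$, and the classes of $a_0$ and $b_0$, with four more colors. In both trees, the colors and the distance determine adjacency.
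\end{proof}

\vspace{2mm}
\noindent
\textbf{Open problems.}
For \textsc{Treewidth}, one case remains for each of the three width parameters, namely clique-width $3$, NLC-width $2$, and rank-width $2$. Our reduction needs its extra label only to tell the neighbors of $a_0$ from the rest of $B$. By Theorem~\ref{thm:fill}, a polynomial-time algorithm in any of these cases would give a natural class on which the two problems behave differently.

Classes of shrub-depth $1$ have bounded modular-width, so both problems are polynomial on them~\cite{FLMT}. Our bound on the shrub-depth is thus the best possible for \textsc{Treewidth}, but we have not decided the case of shrub-depth $2$ for \textsc{Minimum Fill-In}. Lastly, our reductions create only very small relative gaps. It would be interesting to know whether the two problems have a PTAS on graphs of bounded clique-width, in contrast with general graphs~\cite{Bon,CS}.

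\end{document}
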